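# A short elliptic proof of the Chen–Zhu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhu proved that a complete Kähler manifold with nonnegative bisectional curvature, Euclidean volume growth and suitable curvature decay is Stein, is topologically $\mathbb R^{2n}$, and is biholomorphic to a pseudoconvex domain in $\mathbb C^n$. We give a short proof that does not need the decay assumption. It uses no Ricci flow, no heat flow, no Gromov–Hausdorff limits and no form of the Poincaré conjecture. On each large ball we solve one Poisson equation and one $\bar\partial$-equation.

## 1. Introduction

**Theorem.** *Let $M$ be a connected complete Kähler manifold of complex dimension $n\ge2$ with nonnegative holomorphic bisectional curvature. Suppose that $\operatorname{vol}B(p,r)\ge c\,r^{2n}$ for some $p\in M$, some $c>0$ and all $r>0$. Then $M$ is Stein, is diffeomorphic to $\mathbb R^{2n}$, and is biholomorphic to a pseudoconvex domain in $\mathbb C^n$.*

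This contains the main results of Chen and Zhu [CZ, Theorems 1.1 and 1.2]. They assume in addition that the scalar curvature is $O(r^{-1-\varepsilon})$, and for $n=2$ they obtain only a homeomorphism with $\mathbb R^4$.

### Known results

The proof in [CZ] uses Shi's long-time theory of the Kähler–Ricci flow, Cao's Harnack inequality, injectivity radius estimates, the theorems of Smale and Freedman, and a gluing argument of Shi. Later work went further.

- Ni and Tam [NT] proved Steinness without curvature decay, by heat deformation of the Busemann function.
- Chau and Tam [CT] proved $M\cong\mathbb C^n$ when the curvature is bounded, by an asymptotic analysis of the Kähler–Ricci flow.
- Liu [L2] proved $M\cong\mathbb C^n$ under exactly the hypotheses above. This is the strongest known conclusion. His proof uses Cheeger–Colding theory and his earlier work on limits of Kähler manifolds.
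- Lee and Tam [LT1] reproved Liu's theorem by constructing a flow and applying [CT]. In [LT2], again by the flow, they obtained a biholomorphism onto a pseudoconvex domain homeomorphic to $\mathbb R^{2n}$ under weaker curvature hypotheses.
- A recent preprint [O] gives $M\cong\mathbb C^n$ for strictly positive bisectional curvature with no volume assumption, by a long argument based on the flow.

### What is new

The contribution here is the proof. The statement follows from [L2], and we do not reprove the stronger assertion $M\cong\mathbb C^n$.

We borrow a key idea from Liu [L2, §§3–4]: correct an almost radial vector field to a holomorphic one by solving $\bar\partial$ on the tangent bundle, and use its flow to shrink a large ball to a point. In [L2] this needs two substantial inputs. The plurisubharmonic weight is imported from [L1]. The flow is controlled using iterated tangent cones, their splitting, local holomorphic functions from [L1], and the three circle theorem. We replace both inputs by direct arguments.

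1. The solution of $\Delta u=2n$ on a large ball is itself uniformly strictly plurisubharmonic (Lemma 1). So one function supplies the Stein domain, the weight and the radial field. This combines integral estimates of Cheeger and Colding [CC], which we reprove, with the Bochner argument of Mok, Siu and Yau [MSY].
2. A holomorphic vector field that is close to $\nabla u$ merely in $L^2$ has a flow that obeys pointwise estimates (Lemma 3). The reason is that $u$ composed with the flow is subharmonic, so the mean value inequality applies to it.

The resulting charts are assembled with the Andersén–Lempert theorem, following the usual scheme for increasing unions of Runge domains (compare [ABW]).

## 2. Classical facts and conventions

We write $\Delta$ for the Riemannian Laplacian, $\omega$ for the Kähler form, and psh for plurisubharmonic. On a Kähler manifold, psh functions are subharmonic. Stein manifolds are allowed to be disconnected.

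An injective holomorphic map $F:N\to N'$ between complex $n$-manifolds is a *Runge embedding* if $\{f\circ F:f\in\mathcal O(N')\}$ is dense in $\mathcal O(N)$ for locally uniform convergence. Compositions of Runge embeddings are Runge embeddings.

We use the following textbook results.

**Fact 1 (Ricci curvature).** On a complete noncompact Riemannian $m$-manifold with $\operatorname{Ric}\ge0$, the ratio $\operatorname{vol}B(x,s)/s^m$ is nonincreasing, and each distance function satisfies $\Delta d_y\le(m-1)/d_y$ weakly. A nonnegative subharmonic function $v$ on $B(x,s)$ satisfies [LS]
$$v(x)\le \frac{C(m)}{\operatorname{vol}B(x,s)}\int_{B(x,s)}v .$$

**Fact 2 (Bochner formulas).** If $\operatorname{Ric}\ge0$ and $\Delta u$ is constant, then $\Delta|\nabla u|^2\ge2|\nabla^2u|^2$. If $\alpha$ is a closed and coclosed real $(1,1)$-form on a Kähler manifold, then [BG]
$$\Delta|\alpha|^2=2|\nabla\alpha|^2+c_0\sum_{i,j}R_{i\bar ij\bar j}(a_i-a_j)^2 .$$
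Here the unitary frame diagonalizes $\alpha$, the $a_i$ are the eigenvalues, and $c_0>0$ is a normalizing constant.

**Fact 3 ($L^2$ theory; [D, Chapter VII and Theorem VIII.6.1]).** If a Hermitian holomorphic bundle $E$ is Griffiths semipositive, then $E\otimes\det E$ is Nakano semipositive (Demailly–Skoda).

Let $\Omega$ be Stein with a possibly incomplete Kähler form $\omega$, and let $u$ be smooth with $i\partial\bar\partial u\ge\omega/2$. Let $\beta$ be a $\bar\partial$-closed $(n,1)$-form with values in a Nakano semipositive bundle and $\int|\beta|^2e^{-u}<\infty$. Then $\bar\partial\xi=\beta$ has a solution with $\int|\xi|^2e^{-u}\le C(n)\int|\beta|^2e^{-u}$.

**Fact 4 (Stein theory; [H], [N]).** A manifold with a smooth strictly psh exhaustion is Stein. If $\psi$ is continuous and psh on a Stein manifold, then $\{\psi<a\}$ is Stein and its inclusion is a Runge embedding. An increasing union of Stein domains in $\mathbb C^n$ is pseudoconvex and Stein.

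**Fact 5 (Andersén–Lempert [AL], in the form [FR, Theorem 1.1]).** Let $W\subset\mathbb C^n$, $n\ge2$, be a Stein domain. Let $\Phi_s:W\to\mathbb C^n$, $0\le s\le1$, be a smooth family of Runge embeddings, with $\Phi_0$ the inclusion. Then $\Phi_1$ is a locally uniform limit of automorphisms of $\mathbb C^n$.

**Fact 6 (disc theorem [P]).** Two orientation-preserving smooth embeddings of a closed $m$-ball into a connected oriented $m$-manifold without boundary differ by a compactly supported diffeomorphism of that manifold.

### Rescaling

Put $m=2n$. Our manifold has $\operatorname{Ric}\ge0$. The limit $\kappa=\lim_{s\to\infty}s^{-m}\operatorname{vol}B(x,s)$ is positive, independent of $x$, and unchanged by rescaling the metric. By Fact 1,
$$\kappa s^m\le\operatorname{vol}B(x,s)\le C(m)s^m\qquad\text{for all }x,s .$$

In Sections 3–5, $g$ denotes the original metric multiplied by $R^{-2}$, where $R$ is large. In this metric put
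$$r=d(p,\cdot),\qquad \rho=r^2/2,\qquad B_s=B(p,s).$$
For each fixed $s$ we have $\operatorname{vol}B_s\to\kappa s^m$ as $R\to\infty$. The constants $C,K,L,\tau$ depend only on $n$ and $\kappa$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $R\to\infty$, uniformly in the points and times involved.

Suppose that $v$ is subharmonic and $|\nabla f|\le\Lambda$ on $B(x,\delta)$. Applying the mean value inequality to $(v-f(x))_+\le|v-f|+\Lambda\delta$ gives
$$v(x)-f(x)\le C\Big(\Lambda\delta+\delta^{-m}\int_{B(x,\delta)}|v-f|\Big).\tag{1}$$

## 3. The Poisson equation

**Lemma 1.** *There is a smooth function $u$ on $B_5$ with $\Delta u=m$ such that, on $B_5$,*

- (a) $|\nabla u|\le L$ *and* $0\le\rho-u\le o(1)$;
- (b) $Q:=|\nabla u|^2-2u$ *satisfies* $\|Q\|_{L^1}=o(1)$;
- (c) $\|\nabla^2u-g\|_{L^2}=o(1)$;
- (d) $\sup|i\partial\bar\partial u-\omega|=o(1)$.

*Proof.* By Laplacian comparison, $\mu=m-\Delta\rho$ is a nonnegative measure. Test it against $(50-\rho)_+$, which exceeds $1$ on $B_9$. Since $\operatorname{vol}B_s\to\kappa s^m$,
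$$\mu(B_9)\le\int_{B_{10}}\big(m(50-\rho)-r^2\big)\longrightarrow\kappa m\int_0^{10}\Big(50m-\frac{m+2}2s^2\Big)s^{m-1}ds=0 .$$

Let $h\in H^1_0(B_9)$ solve $\Delta h=-m$, and put $u=81/2-h$ and $w=\rho-u$. Then $w\in H^1_0(B_9)$, $w\le h$, and $-\Delta w=\mu$. The weak maximum principle gives $w\ge0$.

To bound $h$, choose $y$ with $d(p,y)=10$. On $B_9$ we have $1\le d_y\le19$ and, weakly, $\Delta d_y^{-m}\ge2m\,d_y^{-m-2}$. So $h+19^{m+2}d_y^{-m}$ is subharmonic, and the maximum principle gives $0\le w\le h\le C$.

If $f\in H_0^1(B_9)$ and $0\le f\le C$, then $\int\langle\nabla w,\nabla f\rangle\le C\mu(B_9)$, by approximation with compactly supported functions. Taking $f=w$ and $f=h$ gives
$$\int_{B_9}|\nabla w|^2=o(1),\qquad m\int_{B_9}w=\int_{B_9}\langle\nabla w,\nabla h\rangle=o(1).\tag{2}$$

(a) The function $|\nabla u|^2$ is subharmonic by Fact 2, and has bounded integral on $B_9$ by (2). So $|\nabla u|\le L$ on $B_8$. Apply (1) with $v=0$ and $f=-w$, let $R\to\infty$, and then let $\delta\to0$. This gives $w=o(1)$ on $B_7$.

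(b) Since $|\nabla\rho|^2=2\rho$ almost everywhere, $Q=|\nabla w|^2-2\langle\nabla\rho,\nabla w\rangle+2w$. So $\|Q\|_{L^1(B_9)}=o(1)$ by (2).

(c) By Fact 2 and $\Delta u=m$,
$$\Delta Q\ge2|\nabla^2u|^2-2m=2|\nabla^2u-g|^2 .$$
Fix a smooth $\chi\ge0$ equal to $1$ on $(-\infty,18]$ and to $0$ on $[20,\infty)$. By the proof of (a), the function $\chi(u)$ on $B_7$ has compact support, equals $1$ on $B_6$, and satisfies $|\Delta\chi(u)|\le C$. Hence
$$2\int_{B_6}|\nabla^2u-g|^2\le\int_{B_7}Q\,\Delta\chi(u)=o(1).$$

(d) The form $\alpha=i\partial\bar\partial u-\omega$ is closed, and it is trace-free because $\Delta u=2n$. Thus $*\alpha=-\alpha\wedge\omega^{n-2}/(n-2)!$ is closed too. By Fact 2 and the curvature hypothesis, $|\alpha|^2$ is subharmonic. Also $|\alpha|\le C|\nabla^2u-g|$, since $\alpha$ represents the $J$-invariant part of $\nabla^2u-g$. The last display and the mean value inequality give $|\alpha|=o(1)$ on $B_5$. ∎

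For $a\le10$ put $\Omega_a=\{x\in B_5:u(x)<a\}$, and write $\Omega=\Omega_{10}$. For large $R$ we have $\Omega\subset B_{9/2}$, and on $\Omega$ we have $|u|\le10$ and $i\partial\bar\partial u\ge\omega/2$. Each $\Omega_a$ is Stein, because $1/(a-u)$ is a strictly psh exhaustion. The gradient bound gives
$$x\in\Omega_{a-L\delta}\ \Longrightarrow\ B(x,\delta)\subset\Omega_a.\tag{3}$$

## 4. A holomorphic vector field and its flow

**Lemma 2.** *There is a holomorphic vector field $X$ on $\Omega$ such that $Y=X+\bar X$ satisfies $\|Y-\nabla u\|_{L^2(\Omega)}=o(1)$.*

*Proof.* Let $V$ be the $(1,0)$-part of $\nabla u$. The components of $\bar\partial V$ are those of the $(0,2)$-part of $\nabla^2u$. Since $g$ has no $(0,2)$-part, Lemma 1(c) gives $\|\bar\partial V\|_{L^2(\Omega)}=o(1)$.

Nonnegative bisectional curvature says that $E=T^{1,0}M$ is Griffiths semipositive. An $E$-valued $(0,q)$-form is the same as an $(n,q)$-form with values in $E\otimes\det E$. So Fact 3, with the bounded weight $u$, gives $\xi$ with $\bar\partial\xi=\bar\partial V$ and $\|\xi\|_{L^2(\Omega)}=o(1)$. Put $X=V-\xi$. ∎

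In particular $\|Y\|_{L^2(\Omega)}\le C$. Let $\phi_t$ be the local flow of $-Y$ in $\Omega$. Each $\phi_t$ is holomorphic and injective where defined. We have no pointwise bound on $Y$ that is uniform in $R$, but the next lemma does not need one.

**Lemma 3.** *There is $\tau\in(0,1]$, independent of $R$, such that $\phi_t:\Omega_8\to\Omega$ is defined for $0\le t\le\tau$. Moreover,*
$$u\circ\phi_t\le e^{-2t}u+o(1)\qquad\text{on }\Omega_5,\quad 0\le t\le\tau.\tag{4}$$

*Proof.* Where it is defined, $v_t=u\circ\phi_t$ is psh, hence subharmonic, and $|v_t|\le10$. Differentiating $\phi_{t+s}=\phi_t\circ\phi_s$ at $s=0$ gives
$$\partial_tv_t=-\langle Y,\nabla v_t\rangle.\tag{5}$$
Let $\zeta$ be Lipschitz with compact support in the domain of $v_t$. Multiplying $\Delta v_t\ge0$ by $\zeta^2(v_t+10)$ and integrating by parts gives
$$\|\zeta\nabla v_t\|_{L^2}\le40\,\|\nabla\zeta\|_{L^2}.\tag{6}$$

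*Step 1: doubling the existence time.* Call $(a,t)$ *admissible* if every orbit starting in $\Omega_a$ exists in $\Omega$ on $[0,t]$. We claim that, for some constant $K$ and all $a\le9$, $0<t\le1$,
$$(a,t)\text{ admissible}\ \Longrightarrow\ \big(a-Kt^{1/(n+2)},\,2t\big)\text{ admissible}.\tag{7}$$

Put $\delta=t^{1/(n+2)}$ and let $x\in\Omega_{a-2L\delta}$. Then $B(x,2\delta)\subset\Omega_a$ by (3). So (6) gives $\|\nabla v_s\|_{L^2(B(x,\delta))}\le C\delta^{n-1}$ for $0\le s\le t$. By (5) and Cauchy–Schwarz,
$$\int_{B(x,\delta)}|v_t-u|\le Ct\,\delta^{n-1}=C\delta^{m+1}.$$
Now (1) gives $v_t(x)\le u(x)+K\delta$, where we may take $K\ge2L$. Thus $\phi_t$ maps $\Omega_{a-K\delta}$ into $\Omega_a$, from where the flow runs for a further time $t$. This proves (7).

Choose $\tau\in(0,1]$ with
$$K\sum_{k\ge1}(2^{-k}\tau)^{1/(n+2)}\le1 .$$
Since $\Omega_9\Subset\Omega$, the pair $(9,2^{-N}\tau)$ is admissible for some $N$, which may depend on $R$. Applying (7) $N$ times shows that $(8,\tau)$ is admissible.

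*Step 2: contraction.* On $\Omega_8\times[0,\tau]$ put $z=v_t-e^{-2t}u$, so that $|z|\le20$. By (5),
$$\partial_tz+\langle\nabla u,\nabla z\rangle=\langle\nabla u-Y,\nabla v_t\rangle-e^{-2t}Q .\tag{8}$$
Taking $\zeta$ in (6) to be a function of $u$ gives $\|\nabla v_t\|_{L^2(\Omega_7)}\le C$. So the right side of (8) is $o(1)$ in $L^1(\Omega_7)$, by Lemma 2 and Lemma 1(b).

Let $\eta=\theta(u)$, where $\theta$ is smooth, nonincreasing, equal to $1$ on $(-\infty,6]$ and to $0$ on $[7,\infty)$. Then
$$\operatorname{div}(\eta\nabla u)=m\eta+\theta'(u)|\nabla u|^2\le m\eta .$$
Multiply (8) by $2\eta z$ and integrate by parts:
$$\frac d{dt}\int\eta z^2=\int z^2\operatorname{div}(\eta\nabla u)+o(1)\le m\int\eta z^2+o(1).$$
Since $z=0$ at $t=0$, Gronwall's inequality gives $\|z\|_{L^2(\Omega_6)}=o(1)$ for $0\le t\le\tau$.

For $x\in\Omega_5$ and $\delta\le1/L$ we have $B(x,\delta)\subset\Omega_6$. So (1), with $v=v_t$ and $f=e^{-2t}u$, gives $z(x,t)\le C\delta+\delta^{-m}o(1)$. Letting $R\to\infty$ and then $\delta\to0$ proves (4). ∎

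## 5. Domains that shrink to a point

**Lemma 4.** *For every large $R$ there is a continuous psh function $\psi$ on $B_3$ such that $D=\{\psi<1\}$ has the following properties.*

- (a) *$D$ is connected and Stein, and $B_1\subset D\subset B_{3/2}$.*
- (b) *$\phi_t$ is defined on $D$ and maps $D$ into $D$ for all $t\ge0$.*
- (c) *As $t\to\infty$, $\phi_t$ converges uniformly on $D$ to a point $q\in D$.*

*Proof.* On $\Omega_5\supset B_3$ put
$$\psi=\max_{0\le t\le\tau}u\circ\phi_t,\qquad D=\{x\in\Omega_5:\psi(x)<1\}.$$
The function $\psi$ is continuous and psh, so $D$ is Stein. We have $\psi\ge u$, so (4) and Lemma 1(a) give $\psi=\rho+o(1)$. Fix $\sigma$ with $\max(1,\sqrt2e^{-\tau})<\sigma<\sqrt2$. For large $R$ we have $B_\sigma\subset D\subset B_{3/2}$. On $\overline D$, (4) gives $\rho\circ\phi_\tau\le e^{-2\tau}+o(1)$. Hence
$$\phi_\tau(\overline D)\subset B_\sigma\subset D.\tag{9}$$

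An orbit starting in $D$ stays in $\Omega_1$ during $[0,\tau]$, and by (9) it is in $D$ at time $\tau$. By induction it stays in $\Omega_1$ forever, so $\psi<1$ along it. This proves (b). Every point of $D$ is joined by its orbit to the connected set $B_\sigma$, which completes (a).

For (c), the sets $A_k=\phi_{k\tau}(\overline D)$, $k\ge1$, form a decreasing sequence of compact subsets of $D$. Their intersection $A$ is nonempty, and $\phi_\tau(A)=A$ because $\phi_\tau$ is injective.

Let $f\in\mathcal O(D)$. The functions $f_k=f\circ\phi_{k\tau}$ satisfy $f_k(D)\subset f(A_k)$ and $f_k(A)=f(A)$. By Montel's theorem a subsequence converges to some $f_\infty\in\mathcal O(D)$, and
$$f_\infty(D)\subset f(A)=f_\infty(A).$$
So $|f_\infty|$ attains its maximum in $D$, and $f_\infty$ is constant. Therefore $f$ is constant on $A$. Since holomorphic functions separate the points of $D$, the set $A$ is a single point $q$. Finally, $\phi_t(D)\subset A_k$ for $t\ge k\tau$, which gives (c). ∎

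**Lemma 5.** *The domain $D$ has a Runge embedding into $\mathbb C^n$. If $F,G:D\to\mathbb C^n$ are Runge embeddings, then $F$ is a locally uniform limit of maps $\Psi\circ G$ with $\Psi\in\operatorname{Aut}\mathbb C^n$.*

*Proof.* We first show that each $\phi_T:D\to D$ is a Runge embedding. Let $\nu$ be a compactly supported complex measure on $D$ that annihilates $f\circ\phi_T$ for all $f\in\mathcal O(D)$. For any $f\in\mathcal O(D)$, the function
$$t\longmapsto\int f\circ\phi_t\,d\nu$$
is real analytic on $[0,\infty)$, because the flow of a holomorphic vector field is jointly real analytic. It vanishes for $t\ge T$, since $f\circ\phi_t=(f\circ\phi_{t-T})\circ\phi_T$. So it vanishes at $t=0$. The Hahn–Banach theorem gives the required density.

Next let $Z:D\to\mathbb C^n$ be holomorphic with $dZ(q)$ invertible. Such maps exist because $D$ is Stein. Choose a neighbourhood $U$ of $q$ that $Z$ maps biholomorphically onto a ball, and take $T$ so large that $\phi_T(D)\subset U$. Then $Z\circ\phi_T$ is injective. Each $f\in\mathcal O(D)$ is a limit on $U$ of polynomials in $Z$, so $f\circ\phi_T$ is a limit on $D$ of polynomials in $Z\circ\phi_T$. By the first paragraph, $Z\circ\phi_T$ is a Runge embedding.

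Now let $F,G$ be Runge embeddings. After composing $G$ with a linear automorphism, we may assume $dG(q)=dF(q)$. The second paragraph applies to every $Z_s=(1-s)G+sF$, $0\le s\le1$. By compactness and the inverse function theorem with parameters, one $T$ works for all $s$. The three paths
$$G\circ\phi_t\quad(0\le t\le T),\qquad Z_s\circ\phi_T\quad(0\le s\le1),\qquad F\circ\phi_{T-t}\quad(0\le t\le T)$$
join $G$ to $F$ through Runge embeddings. Reparametrize their concatenation as a smooth family $H_s$, and apply Fact 5 to $H_s\circ G^{-1}$ on $G(D)$. ∎

## 6. Proof of the Theorem

Take $R_j=2^jR_0$, $j\ge0$, with $R_0$ large. Let $D_j$ and $\psi_j$ be given by Lemma 4 at scale $R_j$. In the original metric,
$$B(p,R_j)\subset D_j\Subset D_{j+1}\subset B(p,3R_j).$$
So the $D_j$ exhaust $M$. The function $\psi_j$ is defined on the Stein manifold $D_{j+1}$, and $D_j$ is one of its sublevel sets. By Fact 4, the inclusion $D_j\subset D_{j+1}$ is a Runge embedding.

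**The embedding into $\mathbb C^n$, and Steinness.** Fix coordinates at $p$. We construct Runge embeddings $F_j:D_j\to\mathbb C^n$, $j\ge1$, with
$$|\det dF_j(p)|>1,\qquad |F_{j+1}-F_j|\le2^{-j}\ \text{ on }\overline{D_{j-1}} .$$
For $F_1$, take a large multiple of any Runge embedding. Given $F_j$, let $G$ be any Runge embedding of $D_{j+1}$. Its restriction to $D_j$ is also a Runge embedding. By Lemma 5 we can take $F_{j+1}=\Psi\circ G$ for a suitable automorphism $\Psi$.

The $F_j$ converge locally uniformly to a holomorphic map $F:M\to\mathbb C^n$ with $\det dF(p)\ne0$. By Hurwitz's theorem, a limit of injective holomorphic maps from a connected $n$-manifold to $\mathbb C^n$ is injective unless its Jacobian vanishes identically. So $F$ is injective on each $D_j$, and is therefore a biholomorphism of $M$ onto a domain. This domain is the increasing union of the Stein domains $F(D_j)$. By Fact 4 it is pseudoconvex and Stein. In particular $M$ is Stein.

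**The diffeomorphism type.** Let $S\subset M$ be compact. Choose $j$ with $S\subset D_j$. The flow on $D_j$ carries $S$, at some time $T$, into the interior of a closed coordinate ball $U$. Multiply the generating vector field by a function in $C_c^\infty(D_j)$ that equals $1$ on $\bigcup_{0\le t\le T}\phi_t(S)$. The time-$T$ map of the new field is a diffeomorphism $\Theta$ of $M$ with $S\subset\operatorname{int}\Theta^{-1}(U)$.

Thus $M$ is exhausted by smoothly embedded closed balls $U_k$ with $U_k\subset\operatorname{int}U_{k+1}$. Choose orientation-preserving diffeomorphisms
$$e_k:\{x\in\mathbb R^{2n}:|x|\le k\}\to U_k .$$
By Fact 6, applied in $\operatorname{int}U_{k+1}$, we may inductively modify $e_{k+1}$ so that it extends $e_k$. The union of these maps is a diffeomorphism $\mathbb R^{2n}\to M$. ∎

**Remark.** Corollary 1.3 of [CZ] follows from the Theorem exactly as it does there. Suppose that $n=2$, the bisectional curvature is positive and the scalar curvature is $O(r^{-2})$. Then $M$ is affine algebraic by Mok [M]. By the Theorem it is contractible and simply connected at infinity. Ramanujam [R] proved that a smooth algebraic surface with these two properties is $\mathbb C^2$.
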